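\documentclass[11pt,a4paper]{amsart}

\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\coker}{coker}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}

\title[Line bundles over line--hyperplane flag schemes]{On line bundles
over line--hyperplane flag schemes: a short proof of Liu's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=\SL_{d+1}$ over $\ZZ$, and let $G/Q$ be the scheme of flags
formed by a line and a hyperplane. L.~Liu described the weight spaces of
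the cohomology of the line bundles $\cL(m\omega_1-(n+d)\omega_d)$ on
$G/Q$ as kernels and cokernels of matrices of multinomial coefficients.
We give a short proof, which reads these matrices off the \v{C}ech
complex of one open cover. It treats all $m,n\geq 0$ and all weights at
once, and involves no matrix reduction.
\end{abstract}

\maketitle

\section*{Introduction}

Let $d\geq 2$ and $h=(h_1,\dots,h_d)\in\NN^d$. Writing $|b|$ for the sum
of the entries of a tuple $b$, put
\[
  C(h,\ell)=\{b\in\NN^d \mid |b|=\ell,\ b_i\leq h_i\text{ for all }i\}
  \qquad(\ell\in\ZZ).
\]
For $n\geq 0$ and $r\geq 1$, form the matrix
\begin{equation}\label{eq:M}
  M_{h,n,r}=\Bigg(\binom{r}{b_1-b_1',\dots,b_d-b_d'}\Bigg)_{\substack{b\in
  C(h,n)\\ b'\in C(h,n-r)}},
\end{equation}
in which a multinomial coefficient with a negative entry is zero. We
regard it as a linear map $\ZZ^{C(h,n)}\to\ZZ^{C(h,n-r)}$. The main
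theorem of \cite{Liu19} (Propositions~1 and~2 there) identifies the
cokernels of these maps with the weight spaces of the $d$-th cohomology
of the line bundles $\cO(m,-n-d)$ on the flag scheme
\[
  Z=\{X_0Y_0+\dots+X_dY_d=0\}\subset\PP^d_{\ZZ}\times\PP^d_{\ZZ}.
\]

Our aim is to prove this directly. Liu, and later Kyomuhangi, Marangone,
Raicu and Reed \cite{KMRR24,KMRR26}, begin with a larger presentation of
the cohomology, which comes from the ambient product of projective
spaces. We work on $Z$ itself. On the open set where all the $Y_i$ are
invertible, a section of a given weight is a form of degree $m$ in $d$
variables $t_1,\dots,t_d$. It extends across $Y_i=0$ exactly when it is
divisible by a certain power of $t_i$, where $t_0=-(t_1+\dots+t_d)$. The
top \v{C}ech cohomology is therefore the quotient by these $d+1$ powers,
and \eqref{eq:M} is the expansion of the power of $t_0$. The same complex
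gives the cohomology in the other degrees.

The proof is in Section~\ref{sec:description}. In
Section~\ref{sec:cases} we restate the result with Liu's parameters and
explain what the argument owes to earlier work. The last two sections
record two special cases.

\section{Notations}

Let $G=\SL_{d+1}$ over $\ZZ$, with diagonal torus $T$ and lower
triangular Borel subgroup $B$. The diagonal entries give characters
$\epsilon_0,\dots,\epsilon_d$, which generate the character group $X(T)$
with the single relation $\sum\epsilon_i=0$. The simple roots are
$\alpha_i=\epsilon_{i-1}-\epsilon_i$ and the fundamental weights are
$\omega_i=\epsilon_0+\dots+\epsilon_{i-1}$, for $1\leq i\leq d$. We write
$\nu\leq\lambda$ if $\lambda-\nu\in\sum\NN\alpha_i$. We use multi-index
notation for monomials, and $\one=(1,\dots,1)$.

The scheme $Z$ is $G/Q$, where $Q\supset B$ is the parabolic subgroup
with simple roots $\alpha_2,\dots,\alpha_{d-1}$. The coordinates $X_i$
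and $Y_i$ are sections of $\cL(\omega_1)=\cO(1,0)$ and
$\cL(\omega_d)=\cO(0,1)$, of weights $\epsilon_i$ and $-\epsilon_i$
(cf.\ \cite{Jan03} II.4.3). Given $m,n\in\NN$, put
\[
  \mu=m\omega_1-(n+d)\omega_d,\qquad \cL=\cL(\mu)=\cO(m,-n-d),\qquad
  H^i(\mu)=H^i(Z,\cL).
\]
One gets the same groups on $G/B$, which is an iterated projective bundle
over $Z$. For $a=(a_0,\dots,a_d)\in\ZZ^{d+1}$ with $|a|=m+n-1$, put
$\nu_a=\sum a_i\epsilon_i$. As $|a|$ is fixed, these weights are
pairwise distinct.

We use three textbook facts. The third is not needed for $H^d(\mu)$.
\begin{enumerate}
\item[(F1)] If a sheaf has no higher cohomology on the finite
  intersections of the members of an open cover, then the \v{C}ech
  complex of the cover computes its cohomology (cf.\ \cite{Har77}
  Ex.~III.4.11).
\item[(F2)] On a projective space over a noetherian ring, $\cO(m)$ has no
  higher cohomology for $m\geq 0$, and its sections are the forms of
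  degree $m$ (cf.\ \cite{Har77} III.5.1).
\item[(F3)] Let $x_1,\dots,x_s$ be elements of a commutative ring $A$.
  The Koszul complex $K(x_1,\dots,x_s)$ is $\bigwedge^\bullet A^s$, with
  differential $(\sum x_je_j)\wedge{-}$. It is exact if some $x_j$ is
  $1$. If the $x_j$ form a regular sequence, its only cohomology is
  $A/(x_1,\dots,x_s)$, in degree $s$ (cf.\ \cite{Eis95} Ch.~17).
\end{enumerate}

\section{Description of the cohomology groups $H^i(\mu)$}
\label{sec:description}

\subsection{}\label{sub:cover}
Cover $Z$ by the $d+1$ open sets $U_i=\{Y_i\neq0\}$. For a non-empty
subset $I\subset\{0,\dots,d\}$, let $U_I=\bigcap_{i\in I}U_i$, and choose
$j\in I$. On $U_I$ the equation of $Z$ can be solved for $X_j$. Thus
$U_I$ is the projective space with coordinates $(X_i)_{i\neq j}$ over the
affine open set $\{\prod_{i\in I}Y_i\neq 0\}$ of $\PP^d$, and
$\cL|_{U_I}=Y_j^{-n-d}\cO(m)$. By (F2) and (F1), the \v{C}ech complex of
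the cover computes $H^\bullet(\mu)$. It does so weight by weight, since
the cover is $T$-stable.

By (F2) again, $\Gamma(U_I,\cL)$ is the subgroup of
\[
  R=\ZZ[X_0,\dots,X_d,Y_0^{\pm1},\dots,Y_d^{\pm1}]\big/
  (X_0Y_0+\dots+X_dY_d)
\]
spanned by the monomials $X^uY^v$, with $u\in\NN^{d+1}$ and
$v\in\ZZ^{d+1}$, such that
\begin{equation}\label{eq:monomials}
  |u|=m,\qquad |v|=-n-d,\qquad v_i\geq 0\ \text{ for } i\notin I.
\end{equation}
The restriction maps are the inclusions. Taking $t_i=X_iY_i$ as a
variable in place of $X_i$, we have
\[
  R=A[Y_0^{\pm1},\dots,Y_d^{\pm1}],\qquad\text{where}\quad
  A=\ZZ[t_1,\dots,t_d]\quad\text{and}\quad t_0=-(t_1+\dots+t_d).
\]
We grade $A$ by $\deg t_i=1$.

\begin{lemma}\label{lem:sections}
Every weight of $\Gamma(U_I,\cL)$ is of the form $\nu_a$, and
\[
  \Gamma(U_I,\cL)_{\nu_a}=(q_IA)_m\,Y^{-a-\one},\qquad\text{where}\quad
  q_i=t_i^{\max(a_i+1,0)}\quad\text{and}\quad q_I=\prod_{i\notin I}q_i.
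\]
\end{lemma}

\begin{proof}
A monomial satisfying \eqref{eq:monomials} equals $t^uY^{-a-\one}$ with
$a=u-v-\one$. Here $|a|=m+n-1$, and the weight is $\nu_a$ because the
$t_i$ have weight zero. For fixed $a$, the conditions
\eqref{eq:monomials} say that $|u|=m$ and $u_i\geq a_i+1$ for
$i\notin I$. The corresponding $t^u$ span $(q_IA)_m$.
\end{proof}

\subsection{}\label{sub:top}
The top \v{C}ech cohomology is the group of sections on the intersection
of all the $U_i$, modulo the sum of the groups of sections on the
intersections of all but one. So Lemma~\ref{lem:sections} gives
\begin{equation}\label{eq:top}
  H^d(\mu)_{\nu_a}\cong\big(A/(q_0,\dots,q_d)\big)_m .
\end{equation}
This is zero if some $a_i$ is negative, as then $q_i=1$. For
$a\in\NN^{d+1}$, put
\[
  r=a_0+1,\qquad h=(a_1,\dots,a_d),\qquad
  \overline A=A/(t_1^{h_1+1},\dots,t_d^{h_d+1}).
\]
Since $q_0=\pm(t_1+\dots+t_d)^r$, the group \eqref{eq:top} is the
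cokernel of
\begin{equation}\label{eq:mult}
  (t_1+\dots+t_d)^r\colon\ \overline A_{m-r}\longrightarrow\overline A_m .
\end{equation}
The monomials $t^{h-b}=t_1^{h_1-b_1}\cdots t_d^{h_d-b_d}$ with
$0\leq b_i\leq h_i$ form a basis of $\overline A$. As $|h|=m+n-r$, those
of degree $m-r$ are indexed by $C(h,n)$, and those of degree $m$ by
$C(h,n-r)$. For $b\in C(h,n)$, the multinomial theorem gives
\[
  (t_1+\dots+t_d)^r\,t^{h-b}=\sum_{b'\in C(h,n-r)}
  \binom{r}{b_1-b_1',\dots,b_d-b_d'}\,t^{h-b'}
  \qquad\text{in }\overline A.
\]
Hence \eqref{eq:mult} is the map $M_{h,n,r}$.

\subsection{}\label{sub:other}
We turn to the other degrees, with $a$ again arbitrary. Let
$K=K(q_0,\dots,q_d)$, and give its basis element
$e_I=\bigwedge_{i\in I}e_i$ the degree of $q_I$. Identify $q_IA$ with
$Ae_I$ by $q_Ix\mapsto xe_I$. For $j\notin I$, the inclusion
$q_IA\subset q_{I\cup\{j\}}A$ becomes multiplication by $q_j$, so the
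\v{C}ech differential becomes the Koszul differential. The one extra term
$Ae_\varnothing$ of $K$ vanishes in degree $m$, because
$\deg q_\varnothing\geq|a|+d+1>m$. Therefore
\[
  H^i(\mu)_{\nu_a}\cong H^{i+1}(K)_m\qquad\text{for all } i.
\]

If some $a_i$ is negative, $K$ is exact by (F3). Otherwise
$q_1,\dots,q_d$ are positive powers of the variables of $A$, so the only
cohomology of $K'=K(q_1,\dots,q_d)$ is $H^d(K')=\overline A$. The
connecting map of the sequence $0\to e_0\wedge K'\to K\to K'\to0$ is
multiplication by $q_0$. Since $e_1\wedge\dots\wedge e_d$ has degree $r$,
the degree $m$ part of this map is \eqref{eq:mult}, up to sign. Thus
$H^{d-1}(\mu)_{\nu_a}$ is the kernel of \eqref{eq:mult}, and
$H^i(\mu)_{\nu_a}=0$ for $i\neq d-1,d$. Altogether, we have proved:

\begin{proposition}\label{prop:main}
Let $m,n\geq 0$. Then $H^i(\mu)=0$ for $i\neq d-1,d$. Every weight of
$H^{d-1}(\mu)$ or $H^d(\mu)$ is of the form $\nu_a$ with $a\in\NN^{d+1}$
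and $|a|=m+n-1$. For each such $a$, with $r=a_0+1$ and
$h=(a_1,\dots,a_d)$, there are isomorphisms of abelian groups
\[
  H^{d-1}(\mu)_{\nu_a}\cong\ker M_{h,n,r},\qquad
  H^{d}(\mu)_{\nu_a}\cong\coker M_{h,n,r}.
\]
\end{proposition}

\section{The cases $n\leq m$ and $n>m$}\label{sec:cases}

To recover the statements of \cite{Liu19}, we change parameters. Put
$s_i=a_i+\dots+a_d$ for $1\leq i\leq d$, and $s_{d+1}=0$. Then
\[
  \nu_a=(m+n-1)\omega_1-s_1\alpha_1-\dots-s_d\alpha_d,\qquad
  h_i=s_i-s_{i+1},\qquad r=m+n-s_1 .
\]
Put also $\lambda=(m+n-1)\omega_1-\min(m,n)\,\alpha_1$.

If $\nu_a$ is a weight of $H^d(\mu)$, then by
Proposition~\ref{prop:main} all the $s_i$ are non-negative and $C(h,n-r)$
is not empty. The latter forces $r\leq n$, that is, $s_1\geq m$. In
particular $\nu_a\leq\lambda$.

Conversely, a weight $\nu\leq\lambda$ can be written as $\nu_a$, with all
$s_i\geq0$ and $s_1=\min(m,n)+k$ for some $k\geq 0$. If it is dominant,
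then $a_0\geq\dots\geq a_d=s_d\geq0$. So Proposition~\ref{prop:main}
applies, with $r=\max(m,n)-k$. Since $\alpha_1=2\omega_1-\omega_2$, this
gives Liu's theorem.

\begin{proposition}[\cite{Liu19} Propositions 1 and 2]\label{prop:liu}
Let $m,n\geq0$, and let
\[
  \lambda=\begin{cases}
    (m-n-1)\omega_1+n\omega_2&\text{if } n\leq m,\\
    (n-m-1)\omega_1+m\omega_2&\text{if } n>m.
  \end{cases}
\]
\begin{enumerate}
\item All weights $\nu$ of $H^d(\mu)$ satisfy $\nu\leq\lambda$.
\item Suppose that $\nu=\lambda-k\alpha_1-s_2\alpha_2-\dots-s_d\alpha_d$
  is dominant, where $k,s_2,\dots,s_d\in\NN$. Put $s_1=\min(m,n)+k$ and
  $h=(s_1-s_2,\dots,s_{d-1}-s_d,s_d)$. Then the abelian groups
  $H^d(\mu)_\nu$ and $H^{d-1}(\mu)_\nu$ are isomorphic to the cokernel
  and the kernel, respectively, of
  \begin{align*}
    &\Bigg(\binom{m-k}{b_1-b_1',\dots,b_d-b_d'}\Bigg)_{\substack{b\in
    C(h,n)\\ b'\in C(h,k+n-m)}}&&\text{if } n\leq m,\\[4pt]
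    &\Bigg(\binom{n-k}{b_1-b_1',\dots,b_d-b_d'}\Bigg)_{\substack{b\in
    C(h,n)\\ b'\in C(h,k)}}&&\text{if } n>m.
  \end{align*}
\end{enumerate}
\end{proposition}

The index sets $C$ and $D$ of \cite{Liu19} are the two sets above, each
with a constant $0$-th coordinate attached.

\begin{rmk}
Liu first presents $H^d(\mu)$ as the cokernel of multiplication by
$\sum X_iY_i$ between modules of inverse polynomials. This uses the
exact sequence of the hypersurface $Z$, the K\"unneth formula and the top
cohomology of $\PP^d$. The resulting matrix is then reduced in four
cases: two by triangularity, and two by a recursive change of basis and
an induction.

The shortest other route that we know combines two papers, both written
over a field. Starting from the same presentation, \cite{KMRR24} \S2 (see
also \cite{KMRR26} \S2.5) uses the variables $t_i=X_iY_i$ to identify the
weight spaces of its source and target with graded pieces of a monomial
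complete intersection in $d+1$ variables. The map becomes multiplication
by the sum of the variables. Cook (\cite{Cook12} Lemma~2.4 and \S3.1), in
the setting of the weak Lefschetz property, passes from the cokernel of
that sum to a multinomial matrix by eliminating a variable.

So the variables $t_i$, formula \eqref{eq:top} over a field, and the
matrix of \eqref{eq:mult} are known. What our proof removes is the larger
presentation, and with it the work of constructing it, identifying its
terms and comparing it with $M_{h,n,r}$. Once the sections are written
down, \eqref{eq:top} is the definition of the top \v{C}ech cohomology.
\end{rmk}

\begin{rmk}
The computation of cohomology one weight at a time, from the conditions
of regularity along the torus-stable divisors, is Klyachko's method for
toric vector bundles \cite{Kly90}. Lemma~\ref{lem:sections} amounts to
writing out his filtrations, over $\ZZ$, for the direct image of $\cL$ on
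the second factor $\PP^d$. For $d=2$, Singh (\cite{Sin00} \S4) used the
multigrading to pass to a polynomial ring in two variables, in order to
exhibit $p$-torsion in the local cohomology of this hypersurface. No
result of the papers mentioned in these two remarks is used in the proof
above.
\end{rmk}

\section{On the wall}

Take $m=n$, and let $a\in\NN^{d+1}$ with $|a|=2n-1$. Put $k=n-r$, so
that $k<n$ and $|h|=n+k$. The map $b\mapsto h-b$ is a bijection from
$C(h,n)$ to $C(h,k)$. Hence $M_{h,n,n-k}$ is square, and it is empty if
$k<0$.

As in \cite{Liu19}, one can now apply a determinant formula of Proctor
(\cite{Proc90} Cor.~1). Write $b!=b_1!\cdots b_d!$ and
$\delta_\ell=\#C(h,\ell)-\#C(h,\ell-1)$. The formula says that if the
$h_i$ are positive, $|h|=n+k$ and $0\leq k<n$, then
\begin{equation}\label{eq:det}
  |\det M_{h,n,n-k}|=
  \frac{\prod_{b'\in C(h,k)}b'!}{\prod_{b\in C(h,n)}b!}\;
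  \prod_{\ell=0}^{k}\left(\frac{(\ell+n-k)!}{\ell!}\right)^{\delta_{k-\ell}}.
\end{equation}
Zero entries of $h$ may be allowed, since deleting them changes neither
side. The right side is non-zero, so Proposition~\ref{prop:main} gives
the following (cf.\ \cite{Liu19} Cor.~1).

\begin{cor}
If $m=n$, then $H^{d-1}(\mu)=0$. The group $H^d(\mu)_{\nu_a}$ is zero for
$k<0$, and is finite of order \eqref{eq:det} for $k\geq0$.
\end{cor}

\section{The case $G=\SL_3$}

For $d=2$, write $b=(n-i,i)$ and $b'=(n-r-j,j)$ in \eqref{eq:M}. The
corresponding entry is $\binom{r}{i-j}$, and Proposition~\ref{prop:main}
takes the following form (cf.\ \cite{Liu19} \S6).

\begin{cor}
Let $a\in\NN^3$ with $|a|=m+n-1$, and let $r=a_0+1$. Then
$H^1(\mu)_{\nu_a}$ and $H^2(\mu)_{\nu_a}$ are the kernel and the cokernel
of the matrix $\big(\binom{r}{i-j}\big)_{i,j}$, where
\[
  \max(0,n-a_1)\leq i\leq\min(n,a_2),\qquad
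  \max(0,n-r-a_1)\leq j\leq\min(n-r,a_2).
\]
\end{cor}

For example, let $m=n\geq1$ and $a=(n-1,n-s,s)$ with $0\leq s\leq n$. The
only indices are $i=s$ and $j=0$, so
$H^2(\mu)_{\nu_a}\cong\ZZ/\binom{n}{s}\ZZ$.

\begin{thebibliography}{KMRR26}

\bibitem[Cook12]{Cook12}
D.~Cook II, \emph{The Lefschetz properties of monomial complete
intersections in positive characteristic}, J. Algebra \textbf{369}
(2012), 42--58; arXiv:1111.4979.

\bibitem[Eis95]{Eis95}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic
geometry}, Grad. Texts in Math. 150, Springer, 1995.

\bibitem[Har77]{Har77}
R.~Hartshorne, \emph{Algebraic geometry}, Grad. Texts in Math. 52,
Springer, 1977.

\bibitem[Jan03]{Jan03}
J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Math.
Surveys Monogr. 107, Amer. Math. Soc., 2003.

\bibitem[Kly90]{Kly90}
A.~A.~Klyachko, \emph{Equivariant bundles on toral varieties}, Math.
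USSR-Izv. \textbf{35} (1990), 337--375.

\bibitem[KMRR24]{KMRR24}
A.~Kyomuhangi, E.~Marangone, C.~Raicu and E.~Reed, \emph{Cohomology on
the incidence correspondence and related questions}, arXiv:2411.13450.

\bibitem[KMRR26]{KMRR26}
A.~Kyomuhangi, E.~Marangone, C.~Raicu and E.~Reed, \emph{Cohomology
characters on the incidence correspondence}, arXiv:2609.01371.

\bibitem[Liu19]{Liu19}
L.~Liu, \emph{On the cohomology of line bundles over certain flag
schemes}, arXiv:1908.08438.

\bibitem[Proc90]{Proc90}
R.~A.~Proctor, \emph{Product evaluations of Lefschetz determinants for
Grassmannians and of determinants of multinomial coefficients},
J. Combin. Theory Ser. A \textbf{54} (1990), 235--247.

\bibitem[Sin00]{Sin00}
A.~K.~Singh, \emph{$p$-torsion elements in local cohomology modules},
Math. Res. Lett. \textbf{7} (2000), 165--176.

\end{thebibliography}

\end{document}
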